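\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\ESC}{\mathrm{ESC}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}
\title{Cylinder curves and the angles of a triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Leininger proved that on a fully punctured flat surface whose holonomy has finite order $q\geq 3$, the cores of embedded cylinders lie in a bounded part of the curve complex. We give a short, elementary proof, which consists of estimating one sum of angles in a triangulation from below and from above. It also bounds the diameter by $4\log_2 q+30$, whatever the surface. Together with a similar bound for embedded saddle connections, this answers a question of Fu and Leininger.
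\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of finite type. A \emph{fully punctured flat metric} $\varphi$ on $S$ is a locally Euclidean metric whose completion is a closed Euclidean cone surface, obtained by adding one point at each puncture. The cone angles at the punctures may be any positive numbers. The cores of the Euclidean cylinders embedded in $(S,\varphi)$ determine a set $\EC(\varphi)$ of vertices of the curve graph $\C(S)$, and the embedded saddle connections determine a set $\ESC(\varphi)$ of vertices of the arc graph $\A(S)$.

The size of these sets depends on the \emph{holonomy} of $\varphi$, the group of rotations that arise by parallel transport around loops. If this group lies in $\{\pm I\}$, then $\EC(\varphi)$ is unbounded, by work of Masur \cite{Mas}. Fu and Leininger \cite[Theorem~1]{FL} discovered that it is bounded for every other finite group. Our purpose is to give a simpler proof of their theorem, which also yields an explicit bound.

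\begin{theorem}\label{T:main}
If the holonomy of a fully punctured flat metric $\varphi$ on $S$ has finite order $q\geq 3$, then the diameter of $\EC(\varphi)$ in $\C(S)$ is finite. In fact, it is at most $4\log_2 q+30$.
\end{theorem}

The idea is to triangulate $S$ by saddle connections and add up the middle angles of the triangles. The holonomy forces this sum to be at least $\pi/(2q)$. On the other hand, there is a fixed saddle connection $\sigma$ such that the sum is at most $2/m$ whenever all edges cross $\sigma$ at least $m\geq1$ times. So every triangulation has an edge that crosses $\sigma$ at most $4q/\pi$ times, and we apply this to a triangulation with an edge on the boundary of a given cylinder. The same argument bounds the diameter of $\ESC(\varphi)$; see Theorem~\ref{T:ESC}. Bounds in terms of $q$ and $S$ were asked for in \cite[Question~1]{FL}, where it is also observed that they must depend on $q$.

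The only earlier proof of finiteness that we know is the original one. It passes to a cover with holonomy in $\{\pm I\}$, takes Hausdorff limits of lifted cylinders, uses the structure of directional foliations to show that the limits are disjoint subsurfaces, and concludes with the theorem of Rafi and Schleimer \cite{RS} that covers induce quasi-isometric embeddings of curve complexes. None of these steps is needed here. The tools we do use are familiar ones. Triangulations by saddle connections appear, for example, in Masur--Smillie \cite{MS} and Tahar \cite{Tah}. Bounding an intersection number by charging each crossing a definite flat length is a device of Masur--Minsky \cite{MM1} and Bowditch \cite{Bow}, who use annuli where we use corners of triangles. We pass from arcs to curves as in \cite{MM2}, and the surgery used for Theorem~\ref{T:ESC} is that of Hatcher \cite{Hat}.

\section{Notation}\label{S:notation}

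From now on $\varphi$ is as in Theorem~\ref{T:main}. We write $\bar S$ for the completion and $P=\bar S-S$ for the finite set of punctures. It is nonempty, since a flat torus has trivial holonomy.

A \emph{saddle connection} is a geodesic segment with endpoints in $P$ and interior in $S$. It is \emph{embedded} if its interior is. The interiors of distinct embedded saddle connections $a$ and $b$ meet transversely in a finite number $n(a,b)$ of points, and we put $n(a,a)=0$. A \emph{triangulation} is a decomposition of $\bar S$ into finitely many Euclidean triangles, glued side to side, whose vertex set is exactly $P$. Two sides of the same triangle may be glued to each other.

We quote two standard facts, neither of which involves holonomy. For the first, see \cite[Lemma~2.2]{Tah} or \cite[Section~4]{Sag}.

\begin{fact}\label{F:triangulate}
Let $X$ be a compact connected Euclidean cone surface, with arbitrary cone angles and piecewise geodesic boundary. Let $V\subset X$ be a nonempty finite set that contains all cone points and corners and meets every boundary component. Then $X$ decomposes into Euclidean triangles, glued side to side, with vertex set $V$.
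\end{fact}

By cutting $\bar S$ along an embedded saddle connection and applying Fact~\ref{F:triangulate} to the pieces, we see that \emph{every embedded saddle connection is an edge of a triangulation}.

A simple closed curve in $S$ is \emph{essential} if it bounds no disk with at most one puncture. An embedded arc with ends at punctures is \emph{essential} if it bounds no unpunctured disk. By the Gauss--Bonnet formula, cores of embedded cylinders and embedded saddle connections are essential. The isotopy classes of essential curves and arcs are the vertices of $\C(S)$ and $\A(S)$, respectively, and edges record disjointness. As usual, $\C(S)$ is instead the Farey graph when $S$ is a once-punctured torus or a four-punctured sphere. We write $d$ and $d_\A$ for distance in the two graphs, and $i$ for geometric intersection number.

The second fact is the surgery inequality of Lickorish and Hempel \cite[Lemma~2.1]{Hem}; see \cite[Lemma~1.1]{Wat} for a statement that includes punctured surfaces.

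\begin{fact}\label{F:Hempel}
If $\alpha$ and $\beta$ are essential simple closed curves with $i(\alpha,\beta)>0$, then $d(\alpha,\beta)\leq 2+2\log_2 i(\alpha,\beta)$.
\end{fact}

Suppose that $S$ is not a sphere with at most three punctures, and let $a$ be an embedded saddle connection. Since $a$ is essential, a thin regular neighborhood $N(a)\subset\bar S$ of $a$ and its endpoints has an essential boundary component. We choose one and call it $c(a)$. Another embedded saddle connection $b$ meets $\partial N(a)$ twice near each crossing with $a$, and at most once near each of its own two ends. Taking $N(b)$ much thinner than $N(a)$ gives $i(c(a),c(b))\leq 4n(a,b)+4$. Hence, by Fact~\ref{F:Hempel},
\begin{equation}\label{E:arcs to curves}
d(c(a),c(b))\leq 6+2\log_2\bigl(n(a,b)+1\bigr).
\end{equation}

\section{Main Theorem}

We now prove the theorem from the introduction.

\medskip
\noindent{\bf Theorem~\ref{T:main}.}
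{\em If the holonomy of a fully punctured flat metric $\varphi$ on $S$ has finite order $q\geq 3$, then the diameter of $\EC(\varphi)$ in $\C(S)$ is finite. In fact, it is at most $4\log_2 q+30$.}
\medskip

The proof rests on two lemmas. For a Euclidean triangle $\Delta$ with angles $\theta_1\leq\theta_2\leq\theta_3$, let $\mu(\Delta)=\theta_2$ be its middle angle.

\begin{lemma}\label{L:angles}
Every triangulation $\T$ satisfies $\displaystyle\sum_{\Delta\in\T}\mu(\Delta)\geq\frac{\pi}{2q}$.
\end{lemma}

\begin{proof}
Let $\|\theta\|$ be the distance from $\theta\in\mathbb R$ to $\pi\mathbb Z$. Every angle $\theta$ of a triangle $\Delta$ satisfies $\|\theta\|\leq 2\mu(\Delta)$. This is clear for $\theta_1$ and $\theta_2$, and $\pi-\theta_3=\theta_1+\theta_2$.

The surface $S$ deformation retracts to the dual graph of $\T$, so the embedded cycles of that graph generate $H_1(S)$. As $q\geq3$, the holonomy around one of these cycles is a rotation through an angle $h\notin\pi\mathbb Z$. Both $h$ and $\pi$ are multiples of $\pi/q$, so $\|h\|\geq\pi/q$.

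The cycle passes through distinct triangles $\Delta_1,\dots,\Delta_k$. Let $\psi_j$ be the angle of $\Delta_j$ between the side of entry and the side of exit. Parallel transport a line around the cycle, and record its angle modulo $\pi$ with each edge that is crossed. This angle changes by $\pm\psi_j$ across $\Delta_j$, so $h\equiv\sum_j\pm\psi_j \pmod\pi$. Therefore
\[
\frac{\pi}{q}\leq\|h\|\leq\sum_{j=1}^k\|\psi_j\|\leq 2\sum_{\Delta\in\T}\mu(\Delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:edge}
There is an embedded saddle connection $\sigma$ such that every triangulation has an edge $e$ with $n(e,\sigma)\leq 4q/\pi$.
\end{lemma}

\begin{proof}
For small $t$, the $t$--neighborhoods of the punctures are disjoint embedded Euclidean cones. Increase $t$ to the first value $r$ at which two of the cones touch, or one touches itself. The open cones of radius $r$ are still embedded and disjoint. So the contact is a tangency, and two radii ending there form an embedded saddle connection $\sigma$ of length $2r$. Inside the open cones, distinct radii meet only at the punctures. Consequently:
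\begin{itemize}
\item[$(*)$] a geodesic segment that starts at a puncture and ends transversely on the interior of $\sigma$ has length at least $r$.
\end{itemize}

Let $\T$ be a triangulation, and let $m$ be the minimum of $n(e,\sigma)$ over its edges. We may assume $m>0$. Then $\sigma$ is not an edge, and the edges cut it into chords of triangles.

View a triangle $\Delta\in\T$ in the plane, and let $s$ be the side opposite its smallest angle. The angles at both ends of $s$ are at least $\mu(\Delta)$. At least $m$ chords in $\Delta$ start in the interior of $s$. Each of them ends on another side (possibly at the vertex opposite $s$), so it subtends the whole angle of $\Delta$ at an endpoint $v$ of $s$; see Figure~\ref{Fig:chord}. The vertex $v$ is not on the line of the chord, so by $(*)$ the chord stays at distance at least $r$ from $v$. In polar coordinates about $v$, we see that its length is at least $r\mu(\Delta)$. Adding up these lengths over all triangles and using Lemma~\ref{L:angles}, we get
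\[
2r\geq\sum_{\Delta\in\T} m\,r\,\mu(\Delta)\geq m\,r\,\frac{\pi}{2q}.
\]
Thus $m\leq 4q/\pi$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1]
\fill[black!20] (0,0) -- (1.5,0) arc (0:19.44:1.5) -- cycle;
\draw[thick] (0,0) -- (4,0) -- (8.5,3) -- cycle;
\draw[very thick,red] (1.9,0) -- (1.7,0.6);
\draw[very thick,red] (2.35,0) -- (2.15,0.759);
\node[left] at (0,0) {$v$};
\node[below] at (0.75,0) {$r$};
\node[below] at (3.1,0) {$s$};
\node[red] at (1.8,0.95) {$\sigma$};
\node at (4.2,0.85) {$\Delta$};
\end{tikzpicture}
\caption{Chords of $\sigma$ that cut off the corner at $v$ avoid the shaded sector of radius $r$.}
\label{Fig:chord}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\gamma$ be the core of an embedded cylinder. Since $\gamma$ is essential, $S$ is not a sphere with at most three punctures, and the curves $c(\cdot)$ are defined.

Widen the open cylinder as far as possible while keeping it embedded in $S$. Its boundary is a limit of disjoint simple closed geodesics, so it has no transverse self-crossing in $S$. The boundary also contains a puncture. Otherwise it would consist of two simple closed geodesics, and either they are disjoint and we can widen further, or they coincide and $S$ is a closed torus. Hence the boundary contains an embedded saddle connection $a$. As $a$ is disjoint from $\gamma$, we have $d(\gamma,c(a))\leq1$.

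Choose a triangulation having $a$ as an edge, and let $\sigma$ and $e$ be given by Lemma~\ref{L:edge}. Then $n(a,e)=0$ and $n(e,\sigma)+1\leq 4q/\pi+1\leq 2q$. By \eqref{E:arcs to curves},
\begin{align*}
d(\gamma,c(\sigma))&\leq d(\gamma,c(a))+d(c(a),c(e))+d(c(e),c(\sigma))\\
&\leq 1+6+\bigl(6+2\log_2(2q)\bigr)=15+2\log_2 q.
\end{align*}
The curve $c(\sigma)$ does not depend on $\gamma$, and the theorem follows.
\end{proof}

\noindent{\bf Remark.} If a flat metric has cone points in $S$, both lemmas apply once these points are removed, but the curves $c(\cdot)$ may become inessential when the points are put back. The theorem does fail in that generality, by \cite[Theorem~3]{FL}.

\medskip

Lemma~\ref{L:edge} also gives an effective form of \cite[Theorem~5]{FL}.

\begin{theorem}\label{T:ESC}
If the holonomy of a fully punctured flat metric $\varphi$ on $S$ has finite order $q\geq 3$, then the diameter of $\ESC(\varphi)$ in $\A(S)$ is at most $2\log_2 q+6$.
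\end{theorem}

\begin{proof}
We first recall why essential arcs $a$ and $b$ with $i(a,b)=k$ satisfy
\[
d_\A(a,b)\leq 1+\log_2(k+1).
\]
This is clear if $k=0$. Otherwise put the arcs in minimal position, follow $b$ from one end until it first meets $a$, and continue along $a$ in either direction. This gives two arcs that can be pushed off $a$ so that together they cross $b$ at most $k-1$ times. Both are essential: if one were not, the other would be isotopic to $a$, contradicting minimality. One of them, say $a'$, has $i(a',b)+1\leq(k+1)/2$, and the inequality follows by induction.

Now let $a\in\ESC(\varphi)$. Choose a triangulation having $a$ as an edge, and take $\sigma$ and $e$ from Lemma~\ref{L:edge}. Then
\[
d_\A(a,\sigma)\leq 1+d_\A(e,\sigma)\leq 2+\log_2(2q)=3+\log_2 q,
\]
and $\sigma$ does not depend on $a$.
\end{proof}

\section{Questions}

The examples in \cite[Section~3.2]{FL} have arbitrarily large diameter, but the order of their holonomy is not estimated there. They therefore leave open whether the growth rate in Theorem~\ref{T:main} is the right one.

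\begin{question}
Is there a constant $\epsilon>0$ such that, for infinitely many $q$, some fully punctured flat metric $\varphi$ with holonomy of order $q$ has $\EC(\varphi)$ of diameter at least $\epsilon\log q$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bow} B.~H. Bowditch, \emph{Intersection numbers and the hyperbolicity of the curve complex}, J. Reine Angew. Math. \textbf{598} (2006), 105--129.

\bibitem{FL} S.-W. Fu and C.~J. Leininger, \emph{Cylinder curves in finite holonomy flat metrics}, \texttt{arXiv:1909.13760}.

\bibitem{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem{Hem} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{Mas} H. Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. \textbf{53} (1986), 307--314.

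\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves. I. Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves. II. Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{MS} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. (2) \textbf{134} (1991), 455--543.

\bibitem{RS} K. Rafi and S. Schleimer, \emph{Covers and the curve complex}, Geom. Topol. \textbf{13} (2009), 2141--2162.

\bibitem{Sag} \.{I}. Sa\u{g}lam, \emph{Ideal triangulation and disk unfolding of a singular flat surface}, \texttt{arXiv:2011.14138}.

\bibitem{Tah} G. Tahar, \emph{Geometric triangulations and flips}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 620--623; \texttt{arXiv:1707.00310}.

\bibitem{Wat} Y. Watanabe, \emph{Intersection numbers in the curve complex via subsurface projections}, J. Topol. Anal. \textbf{9} (2017); \texttt{arXiv:1407.3321}.

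\end{thebibliography}

\end{document}
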